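\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{run}{Running Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Pb}{\bar{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\intercal}}
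\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Size of the Efficiency Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In semiparametric models for vector-valued functionals, M-estimators can fail to reach the
efficiency bound of Z-estimators. Dimitriadis, Fissler and Ziegel proved this for two quantiles and
for the pair (Value at Risk, Expected Shortfall) in models with separated parameters. We determine
how large this gap can be, for every regular elicitable functional. The worst-case ratio of
asymptotic variances is exactly $1/(1-\delta^2)$, where $\delta$ is the distance from the identity
matrix to the cone of standardized Hessians of strictly consistent losses. The ratio equals
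$\beta(1-\alpha)/(\beta-\alpha)$ for two quantiles, $1/\sin^2(\pi/(k+1))$ for $k$ equally spaced
quantiles, and $4-3\alpha$ for Value at Risk and Expected Shortfall with a monotone tail density.
For these functionals, for multiple expectiles and for the Range Value at Risk, we also derive the
M-estimation efficiency bound and characterize when the gap vanishes, with separated as well as
joint parameters.
\end{abstract}

\section{Introduction}

Many regression problems concern several features of the conditional distribution of a response
$Y_t$ given covariates $X_t$. A prediction interval consists of two quantiles, and a risk report
contains both the Value at Risk (VaR) and the Expected Shortfall (ES). A parametric model for such a
vector can be fitted by minimizing a loss (M-estimation) or by solving moment conditions
(Z-estimation). Minimization is convenient, because a strictly consistent loss identifies the
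parameter globally. The question is how much precision this convenience costs.

\citet{DFZ}, henceforth DFZ, discovered that the cost can be positive. Their Theorems 5.1 and 5.2
give conditions under which no M-estimator for two quantiles, or for (VaR, ES), attains the bound of
\citet{Cham}. They call this the \emph{efficiency gap}. Both theorems require separated parameters
and a general position condition on the model gradients, and they are equivalences only if the two
gradients coincide. Neither says how large the gap is. DFZ leave open the theory for joint
parameters and the derivation of efficiency bounds for M-estimators, and they anticipate a gap for
multiple expectiles and for the Range Value at Risk (RVaR).

This article addresses these questions. Our main result, Theorem \ref{thm:main}, gives the exact
worst-case size of the gap for an arbitrary functional. The upper bound holds in every model and is
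achieved by a loss that does not use the form of the model. For the lower bound we construct linear
models in which no loss does appreciably better, even if it is adapted to the model and the
covariates. For a class of functionals that contains all the examples above, Theorem
\ref{thm:Mbound} gives the smallest variance with which M-estimators can estimate any linear
combination of the parameters. It also shows that, if the model gradients do not vanish, a most
efficient M-estimator exists only when there is no gap. Theorem \ref{thm:sep} characterizes the gap
in all models with separated parameters, without the conditions of DFZ on the gradients, and
Theorems \ref{thm:joint} and \ref{thm:quant} treat joint parameters.

The closest other work that we know concerns particular estimators. \citet{CLWY} construct an
efficient one-step estimator for linear models of several quantiles and show that it can improve on
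level-by-level estimation. \citet{Bar} and \citet{LZH} derive optimal weights for ES regression, and
the latter compare their estimator with the M-estimators of DFZ. We also borrow from the theory of
least squares. For one fixed weight matrix, the loss of efficiency is governed by Kantorovich's
inequality \citep{Wat,MO}, and full efficiency by an invariant subspace condition \citep{Kru}. Here
the weights are functions of the covariates and are chosen after the model, so a lower bound has to
hold for all of them at once. Further debts are recorded where they arise.

Section \ref{sec:MZ} introduces the estimators and Section \ref{sec:loss} the loss functions.
Section \ref{sec:eff} contains the general efficiency results, which Section \ref{sec:models}
develops for specific models, with two quantiles as a running example. Section \ref{sec:num}
evaluates the bounds numerically and Section \ref{sec:concl} concludes. All proofs are in the
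Supplementary Material, which follows the references.

\section{M- and Z-estimation}\label{sec:MZ}

We observe $(Y_t,X_t)$, $t=1,\dots,T$. The conditional distribution $F_t$ of $Y_t$ given $X_t$
belongs to a class $\F$, and the functional $\Gamma\colon\F\to\Xi$ takes values in an open set
$\Xi\subseteq\R^k$. The model $m$ is differentiable in $\theta\in\Theta\subseteq\R^q$, and
$m(X_t,\theta_0)=\Gamma(F_t)$ for all $t$ and a unique interior point $\theta_0$. An M-estimator has
the form
\[
 \widehat\theta_M=\argmin_{\theta\in\Theta}\frac1T\sum_{t=1}^T\rho_t\big(Y_t,m(X_t,\theta)\big).
\]
As with the pseudo-efficient losses of DFZ, $\rho_t$ may depend on $t$, on $X_t$ and on features of
$F_t$. A Z-estimator sets the average of $A_t(X_t,\theta)\ph(Y_t,m(X_t,\theta))$ to zero. Here $A_t$
is a $q\times k$ instrument matrix and $\ph$ is a strict identification function: for $Y\sim F\in\F$,
we have $\E\ph(Y,\xi)=0$ if and only if $\xi=\Gamma(F)$. Evaluating at $\xi=\Gamma(F)$, put
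\[
 J_F=\nabla_\xi\E\ph(Y,\xi),\qquad S_F=\E\big[\ph(Y,\xi)\ph(Y,\xi)\tp\big],\qquad
 \Omega_F=J_F^{-1}S_F(J_F^{-1})\tp .
\]

We treat time as a further covariate, uniform on $\{1,\dots,T\}$, and write $\Pb$ and $\Eb$ for the
resulting probability and expectation. Random quantities below are measurable functions of $(t,X_t)$,
and relations between them hold $\Pb$-almost surely. We write $J,S,\Omega$ for the above matrices at
$F=F_t$. Further, $G=\nabla_\theta m(X_t,\theta_0)\in\R^{k\times q}$ has rows $G_j\tp$, and
$\cG=\{Gb:b\in\R^q\}$.

\begin{ass}\label{ass:reg}
For all $F\in\F$, the matrices $J_F$ and $S_F$ exist and are invertible. The matrix
$\Lambda=\Eb[G\tp\Omega^{-1}G]$ is finite and positive definite.
\end{ass}

The Z-estimation efficiency bound is $\Lambda^{-1}$ (DFZ, Theorem 4.1). Like DFZ, we take the
estimators to be consistent and asymptotically normal with serially uncorrelated scores; see
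\citet{NM} for primitive conditions. Our results are exact statements about the resulting sandwich
covariance matrices, for each $T$. We write $\preccurlyeq$ for the Loewner order, $\|\cdot\|$ for the
operator norm and $\|\cdot\|_2$ for the Frobenius norm.

\section{Strictly consistent losses and their Hessians}\label{sec:loss}

A loss $\rho$ is strictly consistent if $\Gamma(F)$ is the unique minimizer of $\E\rho(Y,\cdot)$ for
all $Y\sim F\in\F$. Under richness conditions, consistent M-estimation requires consistent losses
\citep{DFZchar}. We call a strictly consistent loss \emph{regular} if it satisfies Osband's identity
\[
 \nabla_\xi\E\rho(Y,\xi)=h(\xi)\,\E\ph(Y,\xi)\qquad\text{for all }\xi\in\Xi,\ Y\sim F\in\F,
\]
with a continuous matrix function $h$, and if the Hessian $h(\Gamma(F))J_F$ of the expected loss at
its minimum is symmetric and positive definite for all $F\in\F$. Positive definiteness corresponds to
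conditions (DQ3) and (QES3) of DFZ.

\begin{ass}\label{ass:loss}
The functional $\Gamma$ has a regular loss, and the losses $\rho_t$ are regular.
\end{ass}

Assumptions \ref{ass:reg} and \ref{ass:loss} are in force throughout. Let $\cH_F$ be the set of the
Hessians $h(\Gamma(F))J_F$ of all regular losses. Sums and positive multiples of regular losses are
regular, so $\cH_F$ is a convex cone.

\begin{definition}
The functional $\Gamma$ is \emph{diagonal} if, for every $F\in\F$, the cone $\cH_F$ consists of all
positive definite diagonal matrices.
\end{definition}

The next proposition is essentially contained in \citet{FZ16,FZ21}. We include a short proof along
their lines.

\begin{proposition}\label{prop:diag}
Let $\F$ be the class of distributions with a continuous positive density and finite variance. The
following functionals are diagonal, and all entries of $\Omega_F$ are positive: $k$ quantiles at
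distinct levels; $k$ expectiles at distinct levels; the pair $(Q_\alpha,\ES_\alpha)$; and the
triplet $(Q_\alpha,Q_\beta,\mathrm{RVaR}_{\alpha,\beta})$ with $\alpha<\beta$.
\end{proposition}

Here $Q_\alpha$ is the $\alpha$-quantile, $\ES_\alpha=\alpha^{-1}\int_0^\alpha Q_u\,du$ and
$\mathrm{RVaR}_{\alpha,\beta}=(\beta-\alpha)^{-1}\int_\alpha^\beta Q_u\,du$. For these four
functionals we always use this class $\F$.

\begin{run}
For two quantiles at levels $\alpha<\beta$, we have $J=\diag(f_1,f_2)$, where $f_1,f_2$ are the
values of the conditional density at the quantiles. The correlation $r$ in $\Omega$ does not depend
on $F$ and satisfies $r^2=\alpha(1-\beta)/(\beta(1-\alpha))$.
\end{run}

\section{Efficient Semiparametric M-estimation}\label{sec:eff}

An M-estimator is equivalent to the Z-estimator with instrument $G\tp h=G\tp HJ^{-1}$, where
$H\in\cH_{F_t}$ is the Hessian of its loss. Its asymptotic covariance is therefore
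\[
 V_H=\Delta_H^{-1}\Sigma_H\Delta_H^{-1},\qquad \Delta_H=\Eb[G\tp HG],\qquad
 \Sigma_H=\Eb[G\tp H\Omega HG].
\]
We call a random matrix $H\in\cH_{F_t}$ \emph{admissible} if $\Sigma_H$ is finite. Then $\Delta_H$
is finite by the Cauchy--Schwarz inequality, and it is positive definite. We call $H$
\emph{efficient} if $V_H=\Lambda^{-1}$. The following lemma restates Theorem 4.1 of DFZ in the form
of \citet{Kru}.

\begin{lemma}\label{lem:basic}
Every admissible $H$ satisfies $V_H\succcurlyeq\Lambda^{-1}$. A random matrix $H\in\cH_{F_t}$ is
admissible and efficient if and only if $\Omega H\cG\subseteq\cG$.
\end{lemma}

We define the \emph{size of the gap} of a model, and the \emph{defect} of $\Gamma$ at $F$, by
\[
 \gamma=\inf_{H\text{ admissible}}\ \max_{v\neq0}\frac{v\tp V_Hv}{v\tp\Lambda^{-1}v},
 \qquad
 \delta(F)=\inf_{H\in\cH_F}\big\|I_k-\Omega_F^{1/2}H\Omega_F^{1/2}\big\|\in[0,1).
\]
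Thus $\gamma$ is the factor by which the sample must grow for M-estimation to match efficient
Z-estimation in every direction. The defect involves neither the model nor the covariates.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any functional satisfying Assumptions \ref{ass:reg} and \ref{ass:loss}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In any model, let $H\in\cH_{F_t}$ satisfy $\|I_k-\Omega^{1/2}H\Omega^{1/2}\|\le d$ for a
constant $d<1$. Then $H$ is admissible and $V_H\preccurlyeq(1-d^2)^{-1}\Lambda^{-1}$.
\item For every $F\in\F$ and $n\ge1$, there is a linear model with $kn$ parameters, i.i.d.\ data,
finitely supported covariates and $F_t=F$, in which
\[
 \gamma\ \ge\ \frac1{1-\delta(F)^2+2k/n}.
\]
\end{enumerate}
Consequently, the supremum of $\gamma$ over all models with $F_t=F$ equals $1/(1-\delta(F)^2)$.
\end{theorem}

If $F_t$ varies in a subclass $\F_0$, the same formula holds with $\sup_{F\in\F_0}\delta(F)$,
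provided that near-minimizers in the definition of $\delta$ can be selected measurably. For diagonal
functionals this is automatic, as one can search through the matrices with rational entries. Part
(i) is a matrix Kantorovich inequality. The substance of the theorem is part (ii), which shows that
adapting the loss to the model and the covariates does not improve the constant.

\begin{corollary}\label{cor:delta}
\begin{enumerate}[label=\textup{(\roman*)}]
\item All models with $F_t=F$ have $\gamma=1$ if and only if $\Omega_F^{-1}$ lies in the closure of
$\cH_F$. This fails whenever $J_F\tp S_F^{-1}J_{F'}$ is not symmetric for some $F'\in\F$ with
$\Gamma(F')=\Gamma(F)$.
\item Let $\Gamma$ be diagonal and let $R$ be the correlation matrix of $\Omega_F$. Then
$\delta(F)\ge\max_{i\ne j}|R_{ij}|$, with equality if $k=2$.
\end{enumerate}
\end{corollary}

Part (i) covers the cases without a gap found by DFZ, namely one-dimensional functionals and vectors
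of moments, for which $\cH_F$ contains every positive definite matrix. Part (ii) and Proposition
\ref{prop:diag} establish the anticipated gap for multiple expectiles and for RVaR, at every $F\in\F$.

\begin{run}
For two quantiles, $\delta(F)=r$ for all $F$. The worst-case gap over all models, with separated or
joint parameters, is $1/(1-r^2)=\beta(1-\alpha)/(\beta-\alpha)$.
\end{run}

We now fix a model and ask for the efficiency bound within the class of M-estimators. For
$y,z\in\R^k$, define the random variable
\[
 \pi(y,z)=\max\big\{2a\tp y-a\tp\Omega a:\ a\in\R^k,\ a_j\in[0,\infty)\cdot z_j\text{ for all }j\big\}.
\]

\begin{theorem}\label{thm:Mbound}
Let $\Gamma$ be diagonal and let the model be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $v\in\R^q$,
\begin{equation}\label{eq:Mbound}
 \inf_{H\text{ admissible}}v\tp V_Hv
 =\inf_{c\in\R^q}\ \sup_{b\in\R^q}\big\{2v\tp b-\Eb[\pi(Gb,Gc)]\big\}.
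\end{equation}
\item Suppose that $G_j\ne0$ almost surely for each $j$. If an admissible $H$ satisfies
$V_H\preccurlyeq V_{H'}$ for all admissible $H'$, then $V_H=\Lambda^{-1}$.
\end{enumerate}
\end{theorem}

Without the sign constraints in $\pi$, the right-hand side of \eqref{eq:Mbound} would be
$v\tp\Lambda^{-1}v$. For a single linear combination, the gap is thus entirely a matter of signs.
Sign patterns play a similar role for weighted least squares in finite dimensions \citep{Ste}.
Part (ii) explains why the bound has to be stated direction by direction. When the Z-estimation
bound is not attained, no M-estimator is best for all $v$.

\section{Semiparametric Models for Vector-Valued Functionals}\label{sec:models}

\subsection{Models with Separated Parameters}

Suppose that $\theta=(\theta^1,\dots,\theta^k)$ and that $m_j$ depends only on
$\theta^j\in\R^{q_j}$, $q_j\ge1$. Let $R$ be the correlation matrix of $\Omega$, and put
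\[
 \cE_j=\big\{G_j\tp b/\sqrt{\Omega_{jj}}:b\in\R^q\big\}\subseteq L^2(\Pb),\qquad
 H^\circ=\diag(1/\Omega_{11},\dots,1/\Omega_{kk}).
\]
Let $\Pi_j$ be the orthogonal projection of $L^2(\Pb)$ onto $\cE_j$.

\begin{theorem}\label{thm:sep}
Let $\Gamma$ be diagonal and let the parameters be separated.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some M-estimator is efficient;
\item $\inf_H(V_H)_{ii}=(\Lambda^{-1})_{ii}$ for every coordinate $i=1,\dots,q$;
\item $H^\circ$ is efficient;
\item $R_{ij}\cE_j\subseteq\cE_i$ for all $i,j$.
\end{enumerate}
\item If $k=2$ and $R_{12}=r$ is constant, then the infimum defining $\gamma$ is attained at
$H^\circ$, and
\[
 \gamma=1+\frac{r^2}{1-r^2}\,\|\Pi_1-\Pi_2\|^2 .
\]
\end{enumerate}
\end{theorem}

The theorem places no condition on the gradients beyond Assumption \ref{ass:reg}. By (b), a gap
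always shows in the variance of some individual coefficient. For multiple quantiles, (d) says that
the components of $f_j\nabla_{\theta^j}m_j$ span the same space for every $j$, where $f_j$ is the
conditional density at the $j$-th quantile. This parallels the criterion of \citet{DS} for seemingly
unrelated regressions. For two equal gradients in general position, it reduces to the condition of
DFZ that $f_1/f_2$ be constant.

\begin{run}
Every double quantile model with separated parameters has
\[
 \gamma=1+\frac{\alpha(1-\beta)}{\beta-\alpha}\,\|\Pi_1-\Pi_2\|^2 .
\]
The norm is the sine of the largest angle between $\cE_1$ and $\cE_2$. It equals one if
$q_1\ne q_2$, in which case the worst-case gap is attained exactly.
\end{run}

For linear models we use the condition
\begin{equation}\label{eq:N}
 \Pb(b\tp X_t=0)=0\qquad\text{for all }b\ne0 .
\end{equation}
It holds if $X_t$ consists of an intercept and regressors with a joint density.

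\begin{corollary}\label{cor:linear}
Let $\Gamma$ be one of the functionals in Proposition \ref{prop:diag}, let $m_j=X_t\tp\theta^j$, and
assume \eqref{eq:N}. If $\Omega$ is a random scalar multiple of a deterministic matrix, then
$H^\circ$ is efficient. Otherwise $\gamma>1$.
\end{corollary}

\subsection{Models with Joint Parameters}

For a diagonal functional and an arbitrary model, Lemma \ref{lem:basic} shows that an efficient
M-estimator exists if and only if there is a deterministic $q\times q$ matrix $C$ such that each row
of $\Omega^{-1}GC$ is a positive random multiple of the same row of $G$. We make this explicit for
linear models in which some coefficients are common to all components:
\begin{equation}\label{eq:shared}
 m_j(X_t,\theta)=U_t\tp\theta^{\mathrm c}+Z_t\tp\theta^j,\qquad X_t=(U_t,Z_t),
\end{equation}
where neither $U_t$ nor $Z_t$ is empty. This includes common slopes as well as the joint intercept
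models simulated by DFZ. Let $\cX$ and $\cZ$ be the spaces of linear forms in $X_t$ and in $Z_t$.
With $\one=(1,\dots,1)\tp$, put $H^*=\diag(\Omega^{-1}\one)$ and $N^*=\Omega H^*$.

\begin{theorem}\label{thm:joint}
Let $\Gamma$ be diagonal and assume \eqref{eq:N} and \eqref{eq:shared}. An efficient M-estimator
exists if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item all entries of $\Omega^{-1}\one$ are positive;
\item $N^*_{ij}-N^*_{1j}$ is constant for all $i,j$; and
\item $N^*_{1j}\cZ\subseteq\cX$ for all $j$.
\end{enumerate}
The efficient $H$ are then exactly the constant positive multiples of $H^*$.
\end{theorem}

In location-scale processes with i.i.d.\ innovations, $\Omega$ is a random multiple of a
deterministic matrix for each functional in Proposition \ref{prop:diag}. Then $N^*$ is constant and
only (a) remains.

\subsection{Semiparametric Multiple Quantile Models}

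Let $k\ge2$ and $0=\alpha_0<\alpha_1<\dots<\alpha_k<\alpha_{k+1}=1$. Put $p_j=\alpha_j-\alpha_{j-1}$
and $w_j^*=1/p_j+1/p_{j+1}$. Here $J=\diag(f_1,\dots,f_k)$, and
$S_{ij}=\alpha_i(1-\alpha_j)$ for $i\le j$. Let $M$ be the symmetric tridiagonal $k\times k$ matrix
with zero diagonal and
\[
 M_{j,j+1}=\sqrt{\frac{p_j\,p_{j+2}}{(p_j+p_{j+1})(p_{j+1}+p_{j+2})}},
\]
and let $\mu$ be its largest eigenvalue. We write $D=JG$ and $\mathcal D=\{Db:b\in\R^q\}$.

\begin{theorem}\label{thm:quant}
Let $\Gamma$ consist of the quantiles at levels $\alpha_1,\dots,\alpha_k$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item We have $\delta(F)=\mu$ for all $F$. In every model, the loss
\begin{equation}\label{eq:minimax}
 \rho_t(y,\xi)=\sum_{j=1}^kw_j^*\big(\ind\{y\le\xi_j\}-\alpha_j\big)\big(F_t(\xi_j)-F_t(y)\big)
\end{equation}
satisfies $V_H\preccurlyeq(1-\mu^2)^{-1}\Lambda^{-1}$. The constant cannot be lowered even for linear
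models with separated parameters, and even if the loss is tailored to a single linear combination.
\item Let $G$ have rank $k$ almost surely. If $H=JWJ$ is efficient, then $W$ takes only finitely many
values. Suppose in addition that the process is stationary and that $D$ is continuous and of rank
$k$ on the connected support of $X_t$. Then an efficient M-estimator exists if and only if
$SW\mathcal D\subseteq\mathcal D$ for a constant positive definite diagonal matrix $W$.
\item Under \eqref{eq:N} and \eqref{eq:shared}, an efficient M-estimator exists if and only if all
ratios $f_i/f_j$ are constant and, with $f_0=f_{k+1}=0$,
\begin{equation}\label{eq:concave}
 \frac{f_j-f_{j-1}}{p_j}>\frac{f_{j+1}-f_j}{p_{j+1}},\qquad j=1,\dots,k .
\end{equation}
\end{enumerate}
\end{theorem}

For $\alpha_j=j/(k+1)$ we have $\mu=\cos(\pi/(k+1))$, so the worst-case gap is
$1/\sin^2(\pi/(k+1))$ and grows quadratically in $k$. The loss \eqref{eq:minimax} is a weighted sum
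of the efficient losses of \citet{KV} for single quantiles. Its weights are the diagonal of the
tridiagonal matrix $S^{-1}$, which is the best diagonal scaling by a theorem of \citet{FS}.

Part (B) extends the necessary conditions of DFZ to nonlinear models with joint parameters. In part
(C), the efficient loss weights the $j$-th pinball loss by the difference of the two sides of
\eqref{eq:concave}. These are the weights of \citet{Koe}, and it is known that they can be negative
\citep{BFW}. Part (C) shows that no other loss can replace them. Condition \eqref{eq:concave} holds
for strictly log-concave densities $f$, since $f\circ F^{-1}$ is then strictly concave.

\subsection{Semiparametric Joint Quantile and ES Models}

For $Y\sim F$, let $d_F=Q_\alpha-\ES_\alpha$ and $s_F^2=\Var(Y\mid Y\le Q_\alpha)$, and let $f$ be
the density at $Q_\alpha$. The matrices computed in Section 5.2 of DFZ give
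\begin{equation}\label{eq:OmegaES}
 \Omega_F=\begin{pmatrix}\alpha(1-\alpha)/f^2&(1-\alpha)d_F/f\\
 (1-\alpha)d_F/f&\big(s_F^2+(1-\alpha)d_F^2\big)/\alpha\end{pmatrix}.
\end{equation}

\begin{corollary}\label{cor:ES}
For $(Q_\alpha,\ES_\alpha)$, the worst-case gap at $F$ is $1+(1-\alpha)d_F^2/s_F^2$. If the
conditional densities are nondecreasing below their $\alpha$-quantiles, then
$V_{H^\circ}\preccurlyeq(4-3\alpha)\Lambda^{-1}$ in every model. The constant $4-3\alpha$ cannot be
lowered by any choice of loss.
\end{corollary}

For such tails, an M-estimator with Hessian $H^\circ$ therefore less than doubles the efficient
standard errors, whatever the model. A loss with this Hessian is given in the proof of Proposition
\ref{prop:diag}.

\section{Numerical Illustration of the Size of the Gap}\label{sec:num}

Table \ref{tab:gap} evaluates our formulas. Its last column shows the largest ratio of standard
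deviations that Table 1 of DFZ reports for their pseudo-efficient loss in joint intercept models.

\begin{table}[ht]
\centering
\caption{Worst-case gap over all models}\label{tab:gap}
\smallskip
\begin{tabular}{lrrr}
\toprule
Functional & Variance ratio & Std.\ dev.\ ratio & DFZ\\
\midrule
Quantiles at $(1\%,2.5\%)$ & 1.6500 & 1.2845 & 1.047\\
Quantiles at $(5\%,95\%)$ & 1.0028 & 1.0014 & 1.001\\
Quantiles at $(1\%,90\%)$ & 1.0011 & 1.0006 & 1.638\\
Three quartiles & 2.0000 & 1.4142 & \\
Nine deciles & 10.4721 & 3.2361 & \\
(VaR, ES) at $2.5\%$, Gaussian & 2.19 & 1.48 & \\
\bottomrule
\end{tabular}
\end{table}

The ratio $1.638$ in the third row is almost entirely due to weighting the two levels equally. With
the loss \eqref{eq:minimax}, it is at most $1.0006$ for every process.

The simulations of DFZ also suggested a gap in their joint intercept models with i.i.d.\ Gaussian
innovations. In these designs an efficient M-estimator exists. For quantiles this follows from
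Theorem \ref{thm:quant}(C). For (VaR, ES) at level $2.5\%$, formula \eqref{eq:OmegaES} shows that
$(\Omega_{11},\Omega_{12},\Omega_{22})$ is proportional to approximately $(7.14,\,6.30,\,10.24)$.
Hence $\Omega^{-1}\one$ is positive and Theorem \ref{thm:joint} applies. Heavy tails, however, can
rule out efficiency even with i.i.d.\ innovations. For the $t_3$ distribution at levels
$(1\%,2.5\%)$, we have $f_1/\alpha_1\approx0.59<0.77\approx f_2/\alpha_2$, which violates
\eqref{eq:concave}.

\section{Conclusion}\label{sec:concl}

The worst-case efficiency gap of a functional is determined by one $k\times k$ matrix approximation
problem. For the usual prediction intervals it is negligible once the loss is weighted correctly, so
there is little reason to give up M-estimation. It is moderate for (VaR, ES), and it can be large for
fine grids of quantiles, where efficient Z-estimation has most to offer.

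Two limitations remain. For an individual model with joint parameters, we have the variational
formula \eqref{eq:Mbound} and the bound of Theorem \ref{thm:main}, but no closed form for $\gamma$.
Also, the optimal losses depend on features of $F_t$, as do the efficient instruments, and we have
not studied the effect of estimating them.

\newpage
\begin{center}\large SUPPLEMENTARY MATERIAL\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

For random vectors $a$ in $\R^k$, we write $|a|_\Omega^2=\Eb[a\tp\Omega a]$. The standard basis
vectors are denoted by $e_j$. The Cauchy--Schwarz inequality gives
$y_j^2/\Omega_{jj}\le y\tp\Omega^{-1}y$ for all $y\in\R^k$. Hence
$\Eb[G_jG_j\tp/\Omega_{jj}]$ is finite. Since $H^\circ\Omega H^\circ\preccurlyeq kH^\circ$, the
matrix $H^\circ=\diag(1/\Omega_{jj})$ is admissible in every model for a diagonal functional.

\section{Proofs for Sections \ref{sec:loss} and \ref{sec:eff}}

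\begin{proof}[Proof of Proposition \ref{prop:diag}]
For a quantile component, take $\ph_j=\ind\{y\le\xi_j\}-\alpha_j$, so that $J_{jj}=f(\xi_j)$. For an
expectile at level $\tau_j$, take $\ph_j=|\ind\{y\le\xi_j\}-\tau_j|(\xi_j-y)$, so that
$J_{jj}=\tau_j+(1-2\tau_j)F(\xi_j)$. For ES and RVaR, let $\ell_j=(\xi_j-y)^+-\alpha_j\xi_j$ for
$j<k$. Its expectation has derivative $F(\xi_j)-\alpha_j$ and minimum $-\alpha_j\ES_{\alpha_j}$. Take
$\ph_k=\xi_k+\sum_{j<k}c_j\ell_j$, with $c_1=1/\alpha$ for ES and $-c_1=c_2=1/(\beta-\alpha)$ for
RVaR. Then $J_{kk}=1$, and in all cases $J_F$ is diagonal and positive definite.

At $\xi=\Gamma(F)$, the functions $\ph_j$ are linearly independent, as their jumps and kinks show.
They are also nonincreasing and nonconstant in $y$. Since $F$ has full support, $S_F$ is positive
definite with positive entries, and so is $\Omega_F$.

\emph{Every Hessian is diagonal.} Fix $F$, $\xi=\Gamma(F)$ and $i\ne j$. We may assume that component
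$i$ is a quantile or an expectile with $\tau_i\ne1/2$. Perturb the density $f$ to $f+\eps\eta$, with
$\eta$ continuous and compactly supported. The change in $J_{ii}$ is a linear functional of $\eta$.
It is not a linear combination of $\int\eta$, the integrals $\int\ph_l\eta$ and the change in
$J_{jj}$. Indeed, it is the only one with a point mass at $\xi_i$ in the quantile case, and the only
one whose integrand jumps at $\xi_i$ in the expectile case. For suitable $\eta$ and small $\eps$ we
thus obtain $F'\in\F$ with $\Gamma(F')=\xi$, the same $J_{jj}$ and a different $J_{ii}$. Symmetry of
the Hessian gives $h_{ij}(\xi)J_{jj}=h_{ji}(\xi)J_{ii}$ under both distributions. Hence
$h_{ij}(\xi)=h_{ji}(\xi)=0$.

\emph{Every positive definite diagonal matrix is a Hessian.} Let $a_1,\dots,a_k>0$. We need a regular
loss with $h(\Gamma(F))=\diag(a_j)$. For quantiles and expectiles, use a weighted sum of pinball or
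asymmetric squared losses. For ES and RVaR, use
\[
 \rho=\sum_{j<k}a_j\ell_j+\phi'(\xi_k)\ph_k-\phi(\xi_k),\qquad
 \phi'(x)=\eps\tanh\big(a_k(x-\Gamma_k(F))/\eps\big),
\]
where $0<\eps<\min_{j<k}a_j/|c_j|$. For fixed $\xi_k$, each $\ell_j$ has the positive coefficient
$a_j+c_j\phi'(\xi_k)$, so the expected loss under any $F'\in\F$ is uniquely minimized at the
quantiles. What remains is $\phi'(\xi_k)(\xi_k-\Gamma_k(F'))-\phi(\xi_k)$ plus a constant, which is
uniquely minimized at $\Gamma_k(F')$. The matrix $h$ is diagonal with the positive entries
$a_j+c_j\phi'(\xi_k)$, $j<k$, and $\phi''(\xi_k)$. These equal $a_1,\dots,a_k$ at $\Gamma(F)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $a=HG\Delta_H^{-1}v$ and $a^*=\Omega^{-1}G\Lambda^{-1}v$. Then $\Eb[G\tp a]=\Eb[G\tp a^*]=v$, so
$\Eb[(a-a^*)\tp\Omega a^*]=0$. Therefore
$v\tp V_Hv-v\tp\Lambda^{-1}v=|a-a^*|_\Omega^2\ge0$. Equality for all $v$ gives
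$\Omega HG=G\Lambda^{-1}\Delta_H$. Conversely, let $\Omega HG=GC$ for a deterministic $C$. Then
$\Sigma_H=C\tp\Lambda C$ is finite and $\Delta_H=\Lambda C=C\tp\Lambda$, so $V_H=\Lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, write $K=\Omega^{1/2}H\Omega^{1/2}$.

(i) Since $\|K\|\le1+d$, the matrix $H$ is admissible. Put $c=1-d^2$. From
$(I_k-K)^2\preccurlyeq d^2I_k$ we get $K^2\preccurlyeq2K-cI_k$, and hence
$\Sigma_H\preccurlyeq2\Delta_H-c\Lambda$. Thus
\[
 V_H\preccurlyeq2\Delta_H^{-1}-c\Delta_H^{-1}\Lambda\Delta_H^{-1}
 =c^{-1}\Lambda^{-1}-c^{-1}(\Lambda^{-1}-c\Delta_H^{-1})\Lambda(\Lambda^{-1}-c\Delta_H^{-1})
 \preccurlyeq c^{-1}\Lambda^{-1}.
\]

(ii) Write $\delta=\delta(F)$, $\Omega=\Omega_F$ and $\mathcal K=\Omega^{1/2}\cH_F\Omega^{1/2}$.

\emph{Step 1: a least favorable matrix.} Let $\mathcal P$ be the compact convex set of positive
semidefinite $k\times k$ matrices with trace one. The function
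$\tr(P(I_k-K)^2)=\|(I_k-K)P^{1/2}\|_2^2$ is continuous, linear in $P$ and convex in $K$. Its maximum
over $\mathcal P$ is $\|I_k-K\|^2$. The minimax theorem \citep{Sion} allows us to interchange the
infimum over the convex set $\mathcal K$ and the maximum over $\mathcal P$. Hence there is
$P\in\mathcal P$ with $\tr(P(I_k-K)^2)\ge\delta^2$ for all $K\in\mathcal K$. As $\mathcal K$ is a
cone, we may replace $K$ by $K\tr(PK)/\tr(PK^2)$. This gives
\begin{equation}\label{eq:dual}
 (\tr PK)^2\le(1-\delta^2)\tr(PK^2)\qquad\text{for all }K\in\mathcal K .
\end{equation}

\emph{Step 2: the model.} Let $O_1,\dots,O_n$ be independent and uniformly distributed on the signed
permutation matrices of order $k$. Put $q=kn$ and $U=\sqrt k\,(O_1,\dots,O_n)\in\R^{k\times q}$. Let
the $X_t$ be i.i.d.\ copies of $U$, and let the $Y_t$ be i.i.d.\ with distribution $F$, independent of
them. Define
\[
 m(U,\theta)=\Gamma(F)+\Omega^{1/2}P^{1/2}U\theta
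\]
on a small ball around $\theta_0=0$. For every deterministic $k\times k$ matrix $A$, we have
$\E[O_i\tp AO_i]=\E[O_iAO_i\tp]=k^{-1}\tr(A)I_k$, and $\E O_i=0$. Hence
$\Lambda=\E[U\tp PU]=I_q$. Moreover, $UU\tp=qI_k$ identically.

We claim that every symmetric $q\times q$ matrix $C$ with trace zero satisfies
\begin{equation}\label{eq:conc}
 \E\|UCU\tp\|_2^2\le2k^2\|C\|_2^2 .
\end{equation}
Split $C$ into $k\times k$ blocks $C_{ij}$. Since $\tr C=0$,
\[
 \frac1kUCU\tp=\sum_i\Big(O_iC_{ii}O_i\tp-\frac{\tr C_{ii}}kI_k\Big)
 +\sum_{i<j}\big(O_iC_{ij}O_j\tp+O_jC_{ji}O_i\tp\big).
\]
The terms of the first sum are independent and centered. The term with index $(i,j)$ in the second
sum is odd in $O_i$ and in $O_j$, and every other term is even in at least one of these two. Hence
all terms are pairwise orthogonal in $L^2$. Their second moments are at most $\|C_{ii}\|_2^2$ and
$4\|C_{ij}\|_2^2$, respectively. Summation gives \eqref{eq:conc}.

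\emph{Step 3: the lower bound.} Let $H$ be any admissible function of $(t,X_t)$. Put
$B=P^{1/2}KP^{1/2}$, $\tau=\Eb\tr(PK)$ and $\sigma=\Eb\tr(PK^2)>0$. Then
$\Delta_H=\Eb[U\tp BU]$. The identity $UU\tp=qI_k$ gives
\[
 \tr\Delta_H=q\tau,\qquad \tr\Sigma_H=q\sigma .
\]
By Jensen's inequality and \eqref{eq:dual}, $\tau^2\le(1-\delta^2)\sigma$. The matrix
$C=\Delta_H-\tau I_q$ is deterministic and symmetric with trace zero. Since $\|P\|\le1$, we have
$\|B\|_2^2\le\tr(PK^2)$. The Cauchy--Schwarz inequality and \eqref{eq:conc} now yield
\[
 \|C\|_2^2=\tr(C\Delta_H)=\Eb\tr(B\,UCU\tp)\le\sqrt{2\sigma}\,k\,\|C\|_2 .
\]
Therefore $\|\Delta_H\|_2^2=q\tau^2+\|C\|_2^2\le\big(q(1-\delta^2)+2k^2\big)\sigma$.

Let $\lambda$ be the largest eigenvalue of $V_H$. Then $\Sigma_H\preccurlyeq\lambda\Delta_H^2$, and
taking traces gives $q\sigma\le\lambda\big(q(1-\delta^2)+2k^2\big)\sigma$. Since $\Lambda=I_q$ and
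$q=kn$, this proves (ii).

The final assertion follows from (i) with constant $H$ and $d\downarrow\delta$, and from (ii) with
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:delta}]
(i) By definition, $\delta(F)=0$ if and only if $\Omega_F^{-1}$ is in the closure of $\cH_F$. For
$H\in\cH_F$ and $\Gamma(F')=\Gamma(F)=\xi$, the matrix $HJ_F^{-1}J_{F'}=h(\xi)J_{F'}$ is a Hessian
and hence symmetric. If $H\to\Omega_F^{-1}$, its limit is $J_F\tp S_F^{-1}J_{F'}$.

(ii) Suppose that $\|I_k-\Omega_F^{1/2}H\Omega_F^{1/2}\|\le d<1$. Then $A=H^{1/2}\Omega_FH^{1/2}$ has
its eigenvalues in $[1-d,1+d]$. So does the principal submatrix on $\{i,j\}$, whose eigenvalues we
call $\lambda_1,\lambda_2$. Since $A$ has correlation matrix $R$,
\[
 1-R_{ij}^2=\frac{\lambda_1\lambda_2}{A_{ii}A_{jj}}
 \ge\frac{4\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}\ge1-d^2 .
\]
For $k=2$, the choice $H=H^\circ$ gives $A=R$, with eigenvalues $1\pm R_{12}$.
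\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mbound}]
(i) Let $\mathcal C_c$ be the set of random vectors $a$ with $|a|_\Omega<\infty$ and
$a_j\in[0,\infty)\cdot(Gc)_j$ for all $j$. It is a closed convex cone in the Hilbert space with norm
$|\cdot|_\Omega$. The linear map $a\mapsto\Eb[G\tp a]$ is continuous on this space, because $\Lambda$
is finite. Hence
\[
 \psi_c(u)=\inf\big\{|a|_\Omega^2:a\in\mathcal C_c,\ \Eb[G\tp a]=u\big\}
\]
is convex, and it is lower semicontinuous by weak compactness of balls. Also $\psi_c(0)=0$. By the
Fenchel--Moreau theorem,
\[
 \psi_c(v)=\sup_b\Big\{2v\tp b-\sup_{a\in\mathcal C_c}\Eb[2a\tp Gb-a\tp\Omega a]\Big\}.
\]
The inner supremum equals $\Eb[\pi(Gb,Gc)]$. Indeed, the pointwise maximizer is the projection of
$\Omega^{-1}Gb$ onto a closed convex cone in the inner product given by $\Omega$, so it belongs to
$\mathcal C_c$. It remains to show that $\inf_Hv\tp V_Hv=\inf_c\psi_c(v)$.

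For admissible $H$, take $c=\Delta_H^{-1}v$ and $a=HGc$. Then $v\tp V_Hv=|a|_\Omega^2\ge\psi_c(v)$.

Conversely, let $a\in\mathcal C_c$ with $\Eb[G\tp a]=v$. Write $a=HGc$ with $H$ diagonal and positive
semidefinite. We first truncate $H$. Let $A_n=\{\|H\|+\|G\|+\|\Omega\|\le n\}$. Consider the bounded
diagonal random matrices $B$ that vanish outside some $A_n$. The vectors $\Eb[G\tp Ba]$ form a linear
subspace $L$ of $\R^q$. It contains $v_n=\Eb[\ind_{A_n}G\tp a]$, and hence also their limit $v$. Fix
finitely many matrices $B$ whose images form a basis of $L$. Then $v-v_n=\Eb[G\tp B_na]$, where $B_n$
is a linear combination of these matrices with coefficients tending to zero. For large $n$, the matrix
$H_n=(\ind_{A_n}I_k+B_n)H$ is positive semidefinite and bounded, and it vanishes outside $A_n$.
Moreover, $\Delta_{H_n}c=v$ and $|H_nGc-a|_\Omega\to0$.

Next fix such an $n$. The matrix $H_\eps=H_n+\eps H^\circ$ is admissible for $\eps>0$. Diagonalizing
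$\Delta_{H_n}$ and $\Delta_{H^\circ}$ simultaneously shows that
$c_\eps=\Delta_{H_\eps}^{-1}\Delta_{H_n}c$ converges, as $\eps\downarrow0$, to a vector $c_0$ with
$\Delta_{H_n}(c_0-c)=0$. This implies $H_nGc_0=H_nGc$. Therefore
$v\tp V_{H_\eps}v=|H_\eps Gc_\eps|_\Omega^2\to|H_nGc|_\Omega^2$. Letting $n\to\infty$ gives
$\inf_Hv\tp V_Hv\le|a|_\Omega^2$.

(ii) Define $A_n$ as above for the given $H$, and fix $j$. Let $s$ be a random variable with
$|s|\le H_{jj}$ that vanishes outside some $A_n$. Then $H+\eps s\,e_je_j\tp$ is admissible for
$|\eps|<1$. The derivative of its covariance matrix at $\eps=0$ is
\[
 \Delta_H^{-1}\,\Eb\big[s\,(G_jy_j\tp+y_jG_j\tp)\big]\,\Delta_H^{-1},\qquad
 y_j=G\tp H\Omega e_j-\Sigma_H\Delta_H^{-1}G_j .
\]
Every quadratic form of the covariance matrix is minimal at $\eps=0$, so this derivative is zero. As
$s$ is arbitrary, $G_jy_j\tp+y_jG_j\tp=0$. Taking the trace gives $y_j\tp G_j=0$. Multiplying by
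$G_j\ne0$ then gives $y_j=0$. This holds for all $j$, so $\Omega HG=G\Delta_H^{-1}\Sigma_H$, and Lemma
\ref{lem:basic} applies.
\end{proof}

\section{Proofs for Section \ref{sec:models}}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
(A) The matrix $\Delta_H$ is block diagonal. Hence the $j$-th diagonal block of $V_H$ is the
covariance matrix for the one-dimensional model $m_j$ with weight $H_{jj}$. By Lemma \ref{lem:basic}
with $k=1$, this block is smallest for $H_{jj}=1/\Omega_{jj}$. So (b) says that the positive
semidefinite matrix $V_{H^\circ}-\Lambda^{-1}$ has zero diagonal, which is (c). The implications
(c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate.

Separation means that $\cG$ is the product of the spaces $\sqrt{\Omega_{jj}}\,\cE_j$. By Lemma
\ref{lem:basic}, (c) holds if and only if
$(\Omega_{ij}/\Omega_{jj})\sqrt{\Omega_{jj}}\,\cE_j\subseteq\sqrt{\Omega_{ii}}\,\cE_i$ for all $i,j$.
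This is (d).

(B) Linear reparametrization does not change $\gamma$. We may therefore assume that the components of
$u_j=\nabla_{\theta^j}m_j/\sqrt{\Omega_{jj}}$ are orthonormal in $L^2(\Pb)$. With
$C=\Eb[u_1u_2\tp]$,
\[
 \Lambda=\frac1{1-r^2}\begin{pmatrix}I&-rC\\-rC\tp&I\end{pmatrix},\qquad
 V_{H^\circ}=\begin{pmatrix}I&rC\\rC\tp&I\end{pmatrix}.
\]
The product $\Lambda V_{H^\circ}$ is block diagonal, with blocks $L_1=(I-r^2CC\tp)/(1-r^2)$ and
$L_2=(I-r^2C\tp C)/(1-r^2)$. Thus the variance ratio of $H^\circ$ is $\max(\|L_1\|,\|L_2\|)$.

The diagonal blocks of $\Lambda^{-1}$ are $L_1^{-1}$ and $L_2^{-1}$. By the proof of (A), the diagonal
blocks of every $V_H$ dominate $I$. Considering vectors $v$ supported on one block shows that no $H$
has a smaller ratio. Finally,
\[
 \|L_1\|=1+\frac{r^2}{1-r^2}\|I-CC\tp\|=1+\frac{r^2}{1-r^2}\|(I-\Pi_2)\Pi_1\|^2,
\]
and likewise for $L_2$. The claim follows from the standard identity
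$\|\Pi_1-\Pi_2\|=\max\big(\|(I-\Pi_2)\Pi_1\|,\|(I-\Pi_1)\Pi_2\|\big)$.
\end{proof}

The next lemma is a variant of the eigenvalue argument of DFZ.

\begin{lemma}\label{lem:mult}
Let $\mathcal V\ne\{0\}$ be a finite-dimensional space of random variables in which every nonzero
element is almost surely nonzero. If a random variable $\nu$ satisfies
$\nu\mathcal V\subseteq\mathcal V$, then $\nu$ is constant.
\end{lemma}

\begin{proof}
Multiplication by $\nu$ has an eigenvector $\zeta$ in the complexification of $\mathcal V$, with some
eigenvalue $\lambda$. Since $\zeta\ne0$ almost surely, $(\nu-\lambda)\zeta=0$ gives $\nu=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Here $\cE_j=\cX/\sqrt{\Omega_{jj}}$. If $\Omega$ has the stated form, then $R$ is constant and the
$\cE_j$ coincide, so condition (d) of Theorem \ref{thm:sep} holds. Conversely, $\gamma=1$ implies (b)
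and hence (d). Then $R_{ij}^2\cE_j\subseteq\cE_j$, so the positive variable $R_{ij}$ is constant by
Lemma \ref{lem:mult}. It follows that $\cE_i=\cE_j$, that is,
$\sqrt{\Omega_{ii}/\Omega_{jj}}\,\cX=\cX$. By the same lemma, $\Omega_{ii}/\Omega_{jj}$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We have
\[
 \cG=\cX\one+\cZ^k=\{y\in\cX^k:\ y_i-y_1\in\cZ\text{ for all }i\}.
\]
Suppose that $H$ is efficient and put $N=\Omega H$, so that $N\cG\subseteq\cG$. Applying $N$ to
$\zeta e_j$ with $\zeta\in\cZ$ gives $N_{1j}\cZ\subseteq\cX$ and $(N_{ij}-N_{1j})\cZ\subseteq\cZ$. By
Lemma \ref{lem:mult}, $N_{ij}-N_{1j}$ is constant.

Next apply $N$ to $\chi\one$ with $\chi\in\cX\setminus\cZ$. The constant $(N\one)_i-(N\one)_1$ times
$\chi$ lies in $\cZ$, so this constant is zero. Thus $N\one=\nu\one$ for a random variable $\nu$. As
$\nu\cX\subseteq\cX$, it is constant. Hence $H\one=\nu\,\Omega^{-1}\one$, and $\nu>0$ because
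$\one\tp H\one>0$. Therefore $H=\nu H^*$, and (a)--(c) follow.

Conversely, (a) gives $H^*\in\cH_{F_t}$. Since $N^*\one=\one$, we have
$N^*(\cX\one)\subseteq\cG$. By (b) and (c), $N^*\cZ^k\subseteq\cG$. Now apply Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
The matrix $S$ is the covariance of a Brownian bridge at $\alpha_1,\dots,\alpha_k$. Hence, with
$y_0=y_{k+1}=0$,
\begin{equation}\label{eq:Sinv}
 (S^{-1}y)_j=\frac{y_j-y_{j-1}}{p_j}-\frac{y_{j+1}-y_j}{p_{j+1}} .
\end{equation}
With $W_*=\diag(w_j^*)$, this reads $S^{-1}=W_*^{1/2}(I_k-M)W_*^{1/2}$. In particular, $0<\mu<1$.
Changing the signs of the even coordinates turns $M$ into $-M$, so the spectrum of $M$ lies in
$[-\mu,\mu]$. For $H=JWJ$ we have $\Omega H=J^{-1}SWJ$. By Lemma \ref{lem:basic}, $H$ is efficient if
and only if $SWD=DC$ for a deterministic matrix $C$.

(A) The loss \eqref{eq:minimax} has Hessian $JW_*J$. Rescale it to $H=(1-\mu^2)JW_*J$, which does not
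change $V_H$. Then $\Omega H$ has the eigenvalues of $(1-\mu^2)(I_k-M)^{-1}$, and these lie in
$[1-\mu,1+\mu]$. Thus $\delta(F)\le\mu$, and Theorem \ref{thm:main}(i) gives the upper bound.

For sharpness, let the $X_t$ be i.i.d.\ and contain an intercept, with $Q=\E[X_tX_t\tp]$ finite and
positive definite. Let $m_j=X_t\tp\theta^j$ and let $T$ be even. Let the $Y_t$ be independent of each
other and of the covariates, all with the same $k$ quantiles. In the first half of the sample, let
the density at the $j$-th quantile be $1$ for odd $j$ and $\eps$ for even $j$. In the second half,
interchange these values. Such distributions exist in $\F$. Then $\Eb[f_if_j]$ equals
$(1+\eps^2)/2$ if $i-j$ is even and $\eps$ otherwise. Since $S^{-1}$ is tridiagonal,
\[
 \Lambda\to\tfrac12W_*\otimes Q\qquad\text{as }\eps\downarrow0 .
\]
The parameters are separated, so the block of $V_H$ belonging to the odd levels is a covariance
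matrix in the model for the odd levels alone. By Lemma \ref{lem:basic} for that model, this block
dominates $2(1+\eps^2)^{-1}S_{\mathrm{odd}}\otimes Q^{-1}$ for every $H$. Here $S_{\mathrm{odd}}$ is
the corresponding submatrix of $S$.

Let $u_+$ be a unit eigenvector of $M$ for $\mu$. Changing the signs of its even coordinates gives a
unit eigenvector $u_-$ for $-\mu$, which is orthogonal to $u_+$. The unit vector
$u=(u_++u_-)/\sqrt2$ is supported on the odd coordinates, and
\[
 u\tp(I_k-M)^{-1}u=\frac12\Big(\frac1{1-\mu}+\frac1{1+\mu}\Big)=\frac1{1-\mu^2}.
\]
Take $v=(W_*^{1/2}u)\otimes b$ with $b\tp Q^{-1}b=1$. Then
\[
 \inf_Hv\tp V_Hv\ge\frac2{(1+\eps^2)(1-\mu^2)},\qquad v\tp\Lambda^{-1}v\to2 .
\]
This proves sharpness. The matrix $\Omega_F$ depends on $F$ only through a diagonal scaling, so
$\delta(F)$ does not depend on $F$. If it were smaller than $\mu$, this example would contradict
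Theorem \ref{thm:main}(i). Hence $\delta(F)=\mu$.

(B) Let $SWD=DC$. If $y$ is a left eigenvector of $SW$, then $D\tp y\ne0$ is a left eigenvector of
$C$ for the same eigenvalue. So the characteristic polynomial of $SW$ takes finitely many values.

Each such polynomial arises from finitely many diagonal matrices $W$. This is due to \citet{Fri}, and
we recall the argument. The complex solutions $w$, where $W=\diag(w)$, form an affine algebraic set.
If it were unbounded, normalizing and passing to a limit would give $w\ne0$ with $S\diag(w)$
nilpotent. Let $I$ be the support of this $w$. The principal minors of $S\diag(w)$ of order $|I|$ sum
to $\det(S_{II})\prod_{j\in I}w_j\ne0$, which contradicts nilpotency. A bounded complex affine
algebraic set is finite, so $W$ takes finitely many values.

Under the additional conditions, $SW=DCD\tp(DD\tp)^{-1}$ is a continuous function on the connected
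support of $X_t$. It lies in a finite set almost surely, hence everywhere on the support, and so it
is constant. The converse follows from Lemma \ref{lem:basic}.

(C) Let $f=(f_1,\dots,f_k)\tp$. Then $\Omega^{-1}\one=JS^{-1}f$. By \eqref{eq:Sinv}, condition (a) of
Theorem \ref{thm:joint} is \eqref{eq:concave}. If the ratios $f_i/f_j$ are constant, then $N^*$ is
constant, and (b) and (c) hold as well.

Conversely, let $H^*=JWJ$ be efficient, so that $N^*_{ij}=S_{ij}W_{jj}f_j/f_i$. By \eqref{eq:N},
$Z_t\ne0$ almost surely, and hence $G$ has rank $k$. By part (B), $N^*_{jj}=S_{jj}W_{jj}$ takes some
value $\lambda$ with positive probability. Let $\zeta\in\cZ\setminus\{0\}$. By conditions (b) and (c),
$(N^*_{jj}-\lambda)\zeta$ belongs to $\cX$. It vanishes with positive probability, so it is zero by
\eqref{eq:N}. Thus $N^*_{jj}$ and $W_{jj}$ are constant. By (b), all $N^*_{ij}$ are then constant, and
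so are the ratios $f_j/f_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ES}]
By Corollary \ref{cor:delta}(ii) and \eqref{eq:OmegaES},
\[
 \delta(F)^2=R_{12}^2=\frac{(1-\alpha)d_F^2}{s_F^2+(1-\alpha)d_F^2},
\]
and the infimum defining $\delta(F)$ is attained at $H^\circ$. Theorem \ref{thm:main} gives the first
claim.

Suppose that the density is nondecreasing below $Q_\alpha$. Conditionally on $Y\le Q_\alpha$, the
variable $Q_\alpha-Y$ has a nonincreasing density on $(0,\infty)$. By Khinchin's representation, it
is distributed as $AB$, where $A$ is uniform on $(0,1)$ and $B\ge0$ is independent of $A$. Thus
\[
 s_F^2+d_F^2=\tfrac13\E B^2\ge\tfrac13(\E B)^2=\tfrac43d_F^2 .
\]
Hence $d_F^2/s_F^2\le3$, and Theorem \ref{thm:main}(i) gives the upper bound. The ratio $d_F^2/s_F^2$
equals $3$ for a uniform tail, and this value is approached by distributions in $\F$ with monotone
tail densities. Sharpness therefore follows from Theorem \ref{thm:main}(ii).
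\end{proof}

\end{document}
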